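\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage{mathptmx}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}

\title{Ionized Gas with Spherical Cathode Emission:\\
Global Bifurcation in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a Townsend discharge between two concentric spheres, with secondary emission of electrons at the cathode.
Strauss and Suzuki proved that a unique analytic curve of positive steady states starts at the sparking voltage and either is unbounded or returns to the non-ionized gas at a higher voltage.
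We give an elementary proof of their theorem under the same hypotheses.
The positive radial steady states are identified with a level set of one analytic function of two real variables, the field at the anode and the total current.
The curve is obtained by following this level set, with no use of Fredholm theory or of an abstract bifurcation theorem.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] Ionization, Morrow model, shooting method, global bifurcation
\item[{\it 2020 Mathematics Subject Classification:}] 34B18, 34C23, 35B32, 76X05
\end{description}

\section{Introduction}

\subsection{Ionization model}

A gas between two electrodes becomes a plasma when the applied voltage is high enough.
Free electrons are produced by collisions inside the gas (the $\alpha$-mechanism) and by ions striking the cathode (the $\ga$-mechanism); see \cite{Rai}.
Let $\Omega$ be a spherical shell bounded by an anode $\mathcal A$ and a cathode $\mathcal C$.
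In the Morrow model, the ion density $\rho_i$, the electron density $\rho_e$ and the electrostatic potential $-\Phi$ obey
\begin{subequations}\label{model}
\begin{gather}
\pa_t\rho_i+\nabla\cdot(\rho_i\bm u_i)
=\pa_t\rho_e+\nabla\cdot(\rho_e\bm u_e)=k_eh(|\nabla\Phi|)\rho_e,\\
\Delta\Phi=\rho_i-\rho_e,\qquad
\bm u_i=k_i\nabla\Phi,\qquad
\rho_e\bm u_e=-k_e(\rho_e\nabla\Phi+\nabla\rho_e),
\end{gather}
where $h(\ell):=a\ell e^{-b/\ell}$ for $\ell>0$ and $h(0):=0$. On the electrodes one requires
\begin{gather}
\rho_i=\rho_e=\Phi=0\quad\text{on }\mathcal A,\\
\rho_e\bm u_e\cdot\bm n=-\ga\rho_i\bm u_i\cdot\bm n,\quad \Phi=\la\quad\text{on }\mathcal C.
\end{gather}
\end{subequations}
The constants $a,b,\ga,k_i,k_e$ and the voltage $\la$ are positive.
Our subject is the set of radial, time-independent solutions as $\la$ varies.

\subsection{Physical and mathematical background}

The model is due to Morrow \cite{Mo}, and an asymptotic derivation was given by Degond and Lucquin-Desreux \cite{DL}.
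Suzuki and Tani \cite{ST1,ST2} studied its local solvability and the stability of the non-ionized state.
Strauss and Suzuki constructed global curves of steady states between parallel plates \cite{SS1,SS2}, in a shell without cathode emission \cite{SS3}, and in a shell with cathode emission \cite{SS4}.
It is the main theorem of \cite{SS4} that we prove here, and we know of no other proof of it.

The proof in \cite{SS4} applies the analytic global bifurcation theorem of Dancer and of Buffoni and Toland \cite{Da,BT,CSV} in Sobolev spaces.
This requires the nullspace, adjoint and range of the linearized operator, a Fredholm estimate and a compactness lemma.
Afterwards, a continuation argument gives the positivity of the densities, and two limiting arguments control the degeneration of the voltage and of the field.

The work closest to our method is that of \v{S}ija\v{c}i\'c and Ebert \cite{SE}, on parallel plates without electron diffusion.
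They fix the total current, integrate from the anode with a trial value of the field, and record the position at which the cathode condition is met.
In their model this position is monotone in the trial field.
We adopt the same two parameters and the idea of a stopping position, but we alter the stopping rule and use no monotonicity in the parameters.
Two more ideas are borrowed.
Dividing by the amplitude to remove the trivial solutions is the device of Crandall and Rabinowitz \cite{CR}.
Continuing a curve through a singular point along its own branch goes back to Gauss (see \cite{Gh}) and is the basis of Dancer's theory; see also \cite{LS} for analytic solution sets viewed as graphs.

\section{Main results}

As in \cite{SS4}, we take $I=(1,2)$, $\mathcal A=\{r=1\}$ and $\mathcal C=\{r=2\}$. We set
\[
\kappa:=\frac{k_e}{k_i},\qquad \beta:=\frac{\ga}{1+\ga},\qquad
H:=2\Big(1-\frac1r\Big),\qquad g(\ell):=h(\ell)-\frac{\ell^2}{4}.
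\]
A {\it steady state} is a triple $(\rho_i,\rho_e,\Phi)\in X:=H^1(I)\times H^2(I)\times H^3(I)$, with voltage $\la:=\Phi(2)>0$, that solves the radial stationary form of \eqref{model}:
\begin{subequations}\label{steady}
\begin{gather}
\kappa^{-1}(r^2\rho_i\Phi')'=-(r^2\rho_e'+r^2\rho_e\Phi')'=r^2h(|\Phi'|)\rho_e,\label{flux}\\
(r^2\Phi')'=r^2(\rho_i-\rho_e),\\
\rho_i(1)=\rho_e(1)=\Phi(1)=0,\\
\kappa(\rho_e'+\rho_e\Phi')(2)=\ga(\rho_i\Phi')(2).\label{emission}
\end{gather}
\end{subequations}
It is {\it positive} if $\rho_i,\rho_e>0$ in $I$.
The {\it trivial} steady states are $(0,0,\la H)$.

The onset of ionization is governed by the {\it electron system}
\begin{equation}\label{electron}
L\varphi_e=0,\qquad \varphi_e(1)=0,\qquad \varphi_e>0\ \text{ in }I,\qquad B(\la,\varphi_e)=0,
\end{equation}
where
\begin{align*}
Lv&:=-r^{-2}(r^2v')'-g(\la H')v,\\
B(\la,v)&:=v'(2)+\frac\la4v(2)-a\ga\frac\la2e^{-\frac\la2}\int_1^2e^{-\frac{br^2}{2\la}}e^{\frac\la r}v\,dr.
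\end{align*}

\begin{defn}
Let $\sS$ be the set of $(a,b,\ga)$ such that \eqref{electron} has a solution $\varphi_e\in H^2(I)$ for some $\la>0$.
For $(a,b,\ga)\in\sS$ we say that the sparking voltage exists, and we define it as the infimum $\la^\dagger$ of these $\la$.
\end{defn}

We will see in \eqref{attained} that this infimum is positive and attained.
The {\it transversality condition} of \cite{SS4} is
\begin{equation}\label{TC}
F\neq0\quad\text{at }\la=\la^\dagger,
\end{equation}
where
\begin{align*}
F:={}&-\ga e^{\frac\la2}\psi_e(2)\int_1^2r^2\Big\{h'(\la H')H'-h(\la H')\frac H2\Big\}e^{-\frac\la2H}\varphi_e\,dr\\
&-\int_1^2r^2\psi_e\,g'(\la H')H'\varphi_e\,dr
+\psi_e(2)\Big\{\varphi_e(2)-2\varphi_e'(2)-\frac\la2\varphi_e(2)\Big\}.
\end{align*}
In this formula $\varphi_e$ solves \eqref{electron}, and $\psi_e\not\equiv0$ solves
\begin{equation}\label{adjoint}
L\psi_e=m\,\psi_e(2),\qquad \psi_e(1)=\psi_e'(2)+\tfrac\la4\psi_e(2)=0,
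\end{equation}
with $m:=\ga e^{\la/2}h(\la H')e^{-\la H/2}$.

\begin{defn}\label{curve}
An analytic curve is a continuous map from $[0,1)$ into a Banach space which, near each parameter value, becomes injective and real-analytic after a homeomorphic change of parameter.
\end{defn}

The main theorem is the following one \cite[Theorem 2.4]{SS4}.

\begin{thm}\label{main}
Let $(a,b,\ga)\in\sS$ and assume \eqref{TC}.
Up to reparametrization, there is exactly one analytic curve $\sK:[0,1)\to X$ of steady states such that $\sK(0)=(0,0,\la^\dagger H)$, the state $\sK(s)$ is positive for $s>0$, and one of the following happens as $s\to1$:
\begin{itemize}
\item[\rm(i)] $\sup_I(\rho_i+\rho_e)$ is unbounded;
\item[\rm(ii)] $\sup_I\Phi$ is unbounded;
\item[\rm(iii)] $\sK(s)$ tends to a trivial state $(0,0,\la^\ddagger H)$ with $\la^\ddagger>\la^\dagger$.
\end{itemize}
\end{thm}

The method also yields some supplements, which are not needed for Theorem \ref{main}.

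\begin{thm}\label{supp}
{\rm(a)} If $\ga(e^a-1)\ne1$, then {\rm(ii)} implies {\rm(i)} in Theorem \ref{main}.

{\rm(b)} If $\ga(e^a-1)>1$, then the sparking voltage exists.

{\rm(c)} Condition \eqref{TC} holds for almost every $(a,b,\ga)\in\sS$.
\end{thm}

Since $e^a-1>a$, parts (b) and (c) contain \cite[Theorem 2.5]{SS4}, which assumes $\ga>1/a$ and $b>4a/e$.

In Section \ref{S3} we write \eqref{steady} as an initial value problem with two parameters, and we show that \eqref{TC} means that a scalar function has a simple root.
In Section \ref{S4} we follow the zero set of an analytic function in a quadrant.
In Section \ref{S5} we identify the positive steady states with such a zero set and deduce Theorem \ref{main}.
Section \ref{S6} proves Theorem \ref{supp}.

Two observations make the proof short.
First, with a suitable stopping rule every trajectory stays positive until it stops, so the stopping radius is analytic on the whole quadrant of parameters (Lemma \ref{stop}).
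Positivity therefore never has to be propagated along the curve.
Second, a single Gronwall inequality keeps the field at the anode away from zero (Lemma \ref{field}).
Apart from basic ODE theory and the implicit function theorem, the only result we quote is Puiseux's local description of a plane analytic curve.

\section{Linearized problem}\label{S3}

We begin with a change of unknowns.
For a steady state, put $q:=r^2\Phi'$ and $J:=q\rho_i/\kappa$.
By \eqref{flux}, the {\it total current} $\sigma:=J+r^2\rho_e'+q\rho_e$ is constant.
Evaluating it at both electrodes and using \eqref{emission}, we find
\begin{equation}\label{current}
\sigma=\rho_e'(1)=(1+\ga)J(2).
\end{equation}
If $\sigma\ne0$, then $j:=J/\sigma$, $u:=\rho_e/\sigma$ and $q$ are $C^1$ functions on $\bar I$ that satisfy
\begin{subequations}\label{ivp}
\begin{gather}
j'=r^2h(q/r^2)\,u,\label{eqj}\\
r^2u'+qu=1-j,\label{equ}\\
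qq'=\sigma r^2(\kappa j-qu),\label{eqq}\\
(j,u,q)(1)=(0,0,p),
\end{gather}
\end{subequations}
where $p:=\Phi'(1)$ and $h$ is extended as an even function. They also satisfy the cathode condition
\begin{equation}\label{cathode}
(1+\ga)\,j(2)=1.
\end{equation}
Conversely, a solution of \eqref{ivp} and \eqref{cathode} with $q>0$ on $\bar I$ gives the steady state
\begin{equation}\label{Psi}
\Psi(p,\sigma):=(\rho_i,\rho_e,\Phi)=\Big(\frac{\kappa\sigma j}{q},\ \sigma u,\ \int_1^r\frac{q(t)}{t^2}\,dt\Big).
\end{equation}

In the region $q>0$, the system \eqref{ivp} is an analytic initial value problem for every real $\sigma$.
Its solution is thus jointly analytic in $(r,p,\sigma)$ as long as it remains in that region.

\subsection{Zero current}

For the rest of this section let $(p,\sigma)=(2\la,0)$ with $\la>0$.
Then $q\equiv2\la$, and $(j,u)$ solves a linear system on $[1,\infty)$.
We define
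\[
T(\la):=j(2),\qquad \varphi_\la:=e^{\la H/2}u.
\]

\begin{lem}\label{zero}
The electron system is solvable at $\la$ if and only if $u>0$ in $I$ and \eqref{cathode} holds.
Its solutions are then the positive multiples of $\varphi_\la$.
\end{lem}

\begin{proof}
Equation \eqref{equ} reads $e^{-\la H/2}(r^2\varphi_\la'+\la\varphi_\la)=1-j$.
Differentiating it and using \eqref{eqj}, we get $L\varphi_\la=0$.
Also $\varphi_\la(1)=0$ and $\varphi_\la'(1)=1$, so every solution of $Lv=0$, $v(1)=0$ is a multiple of $\varphi_\la$.
In terms of $m$, the definition of $B$ is
\begin{equation}\label{Bm}
4B(\la,v)=4v'(2)+\la v(2)-\int_1^2r^2mv\,dr.
\end{equation}
For $v=\varphi_\la$, the first two terms add up to $e^{\la/2}(1-T)$, and the integral equals $\ga e^{\la/2}T$ by \eqref{eqj}. Hence
\begin{equation}\label{BT}
4B(\la,\varphi_\la)=e^{\la/2}\{1-(1+\ga)T(\la)\},
\end{equation}
and the lemma follows.
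\end{proof}

\subsection{Transversality condition}

\begin{pro}\label{trans}
Suppose that the electron system is solvable at $\la$. Then $F\ne0$ if and only if $T'(\la)\ne0$.
\end{pro}

\begin{proof}
Let $w$ solve $Lw=m$ with $w(2)=1$ and $w'(2)=-\la/4$.
For smooth $v$ with $v(1)=0$, Green's identity and \eqref{Bm} give
\[
4B(\la,v)=w(1)v'(1)-\int_1^2r^2w\,Lv\,dr.
\]
The choice $v=\varphi_\la$ shows that $w(1)=0$.
So the solutions of \eqref{adjoint} are exactly the multiples of $w$, and we may take $(\varphi_e,\psi_e)=(\varphi_\la,w)$.
The choice $v=\pa_\la\varphi_\la$ gives
\[
4B(\la,\pa_\la\varphi_\la)=-\int_1^2r^2w\,g'(\la H')H'\varphi_\la\,dr.
\]
Next we differentiate \eqref{Bm} in $\la$ with $v$ fixed, to obtain
\begin{align*}
4(\pa_\la B)(\la,\varphi_\la)={}&\varphi_\la(2)-\frac12\int_1^2r^2m\varphi_\la\,dr\\
&-\ga e^{\frac\la2}\int_1^2r^2\Big\{h'(\la H')H'-h(\la H')\frac H2\Big\}e^{-\frac\la2H}\varphi_\la\,dr.
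\end{align*}
Here $\int_1^2r^2m\varphi_\la\,dr=4\varphi_\la'(2)+\la\varphi_\la(2)$, because $B(\la,\varphi_\la)=0$.
Thus the last two displays add up to $F$. By \eqref{BT},
\[
F=4\frac{d}{d\la}B(\la,\varphi_\la)=-(1+\ga)e^{\la/2}\,T'(\la).\qedhere
\]
\end{proof}

\section{Global Bifurcation}\label{S4}

We use the classical theorem of Puiseux in its real form.
See \cite[Sections 8.2--8.3]{BK} for the complex statement, and the section ``Real numbers'' of \cite{Gh} for the passage to real points.

\begin{thm}[Puiseux]\label{Puiseux}
Let $f\not\equiv0$ be real-analytic near $z\in\real^2$, with $f(z)=0$.
In a suitable, arbitrarily small neighborhood of $z$, the zero set of $f$ is either $\{z\}$ or a finite union of branches, which pass through $z$ and meet nowhere else.
Each branch is the homeomorphic image of an open interval under a real-analytic map, and is the real zero set of an irreducible analytic factor $f_k$ of $f$.
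\end{thm}

Let $Q:=\{(p,\sigma)\,;\,p>0,\ \sigma\ge0\}$, and call $Q\cap\{\sigma=0\}$ the {\it axis}.
A function is analytic on $Q$ if it extends analytically to a neighborhood of each point of $Q$.

\begin{pro}\label{plane}
Let $f$ be analytic on $Q$, let its zero set $Z$ be closed in $\real^2$, and put $Z_+:=Z\cap\{\sigma>0\}$.
Let $z^\dagger\in Z$ lie on the axis, with $\pa_pf(z^\dagger)\ne0$.
Call an analytic curve a path if it starts at $z^\dagger$ and lies in $Z_+$ for $s>0$.

Then there is a path $\zeta$ such that, as $s\to1$, either $|\zeta(s)|\to\infty$ or $\zeta(s)$ tends to a point of $Z\setminus\{z^\dagger\}$ on the axis.
Every path is a reparametrization of $\zeta|_{[0,s_1)}$ for some $s_1\le1$.
\end{pro}

\begin{proof}
By the implicit function theorem, $Z$ is a single analytic arc $p=p(\sigma)$, $\sigma\ge0$, near $z^\dagger$.
Since $f$ does not vanish identically on the axis, its zeros on the axis are isolated there, and Theorem \ref{Puiseux} applies at every $z\in Z$.
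So $z$ has a small compact neighborhood in $Z$ that is a {\it star}: it consists of $z$ and finitely many arcs from $z$, which are otherwise disjoint and contained in $Z_+$.
If $z\in Z_+$, these arcs are the halves of the branches through $z$.
If $z$ is on the axis, they are those halves that lie above the axis.

Because $Z$ is closed, we can cover it by the interiors of stars, with only finitely many stars meeting each bounded set.
Take their centers and tips as vertices.
This makes $Z$ a graph in which each bounded set meets only finitely many edges.

Now we pull the branches apart.
Replace each vertex in $Z_+$ by one vertex for each branch through it, attached to the two halves of that branch.
Replace each vertex on the axis by one vertex for each arc leaving it.
The new graph $G$ projects continuously to $Z$.
Its vertices have degree two over $Z_+$ and degree one over the axis, and exactly one of them lies over $z^\dagger$.
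The component $G_0$ of that vertex is therefore a simple chain of edges starting there.

If the chain is infinite, its projection eventually leaves every bounded set.
If it is finite, it ends at a second vertex of degree one, which lies over a point of the axis other than $z^\dagger$; in this case we delete that last vertex.
Either way we may identify $G_0$ with $[0,1)$.
Its projection $\zeta$ runs locally along a single branch, so it is the required path.

Finally, let $c$ be any path and let $0<s_0<1$.
Choose a parameter near $s_0$ in which $c$ is analytic, and let $f_k$ be the factors that define the branches at $c(s_0)$.
The product of the analytic functions $f_k\circ c$ vanishes identically, hence so does one of them.
Thus $c$ stays on a single branch near $s_0$.
It follows that $c$ lifts to a continuous map from $[0,1)$ into $G_0=[0,1)$ that fixes $0$.
The lift is locally injective, so it is strictly increasing.
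\end{proof}

\section{Positive Densities}\label{S5}

The cathode condition \eqref{cathode} asks the graph of $j$ to pass through the point $(r,j)=(2,1-\beta)$.
We stop each solution of \eqref{ivp} when this graph meets the line through $(1,1)$ and $(2,1-\beta)$, that is, when
\begin{equation}\label{line}
j(r)+\beta(r-1)=1.
\end{equation}

\begin{lem}\label{stop}
For every $(p,\sigma)\in Q$, the solution of \eqref{ivp} exists up to and beyond a first root $R=R(p,\sigma)$ of \eqref{line}.
We have $R\le1+1/\beta$, and
\[
0<j<1,\qquad 0<u<1,\qquad q>0\qquad\text{on }(1,R].
\]
The function $R$ is analytic on $Q$.
\end{lem}

\begin{proof}
Let $[1,R)$ be the largest interval on which the solution exists with $q>0$ and $j+\beta(r-1)<1$.
There $j<1$, so the linear equation \eqref{equ} gives $u>0$ for $r>1$.
By \eqref{eqj}, $j$ increases strictly from $0$, whence $R\le1+1/\beta$.
The inequalities $u'\le r^{-2}$ and $qq'\le\sigma\kappa r^2$ show that $u\le1-1/r$ and that $q$ is bounded above.

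Fix $r_0\in(1,R)$. For $r\ge r_0$, equation \eqref{eqq} gives $q'\ge0$ whenever $q\le\kappa j(r_0)$.
Hence $q\ge\min\{q(r_0),\kappa j(r_0)\}>0$ on $[r_0,R)$.
The solution thus stays in a compact subset of the region $q>0$ and continues past $R$.
By maximality, \eqref{line} holds at $R$. Then $j(R)<1$, and $u(R)>0$ by \eqref{equ}.

The left side of \eqref{line} has derivative at least $\beta$ on $[1,R]$.
This derivative remains positive on a slightly longer interval for all nearby $(p,\sigma)\in\real^2$.
So the first root is analytic in $(p,\sigma)$ by the implicit function theorem.
\end{proof}

We now define
\[
Z:=\{(p,\sigma)\in Q\,;\,R(p,\sigma)=2\},\qquad Z_+:=Z\cap\{\sigma>0\}.
\]
The left side of \eqref{line} increases as long as $u>0$. Therefore, for $(p,\sigma)\in Q$,
\begin{equation}\label{criterion}
(p,\sigma)\in Z\iff
\begin{cases}
\text{\eqref{ivp} has a solution on $\bar I$ with $q>0$,}\\
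\text{$u>0$ in $I$, and \eqref{cathode} holds.}
\end{cases}
\end{equation}

\begin{lem}\label{field}
Let $p,\sigma\ge0$, and let $j,u,q\in C^1(\bar I)$ be nonnegative functions satisfying \eqref{ivp} and \eqref{cathode}. Then
\[
(1+\ga)\,p^2\,e^{a/b+8\kappa\sigma}\ge1.
\]
In particular, $Z$ is closed in $\real^2$.
\end{lem}

\begin{proof}
As before, $u'\le r^{-2}$ gives $u\le1$.
Since $h(\ell)\le(a/b)\ell^2$, we have $j'\le(a/b)q^2$.
Also $(q^2)'\le8\kappa\sigma j$. Thus
\[
(j+q^2)'\le(a/b+8\kappa\sigma)(j+q^2),
\]
so that $j(2)\le p^2e^{a/b+8\kappa\sigma}$. By \eqref{cathode}, this is the stated inequality.
It shows that $Z$, which is closed in $Q$, has no limit point with $p=0$.
\end{proof}

By \eqref{criterion} and Lemma \ref{zero}, the point $(2\la,0)$ belongs to $Z$ exactly when the electron system is solvable at $\la$.
Since $Z$ is closed, for every $(a,b,\ga)\in\sS$ we conclude that
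\begin{equation}\label{attained}
\la^\dagger>0,\ \text{ and $z^\dagger:=(2\la^\dagger,0)$ is the leftmost point of $Z$ on the axis.}
\end{equation}

\begin{lem}\label{bijection}
The map $\Psi$ in \eqref{Psi} is analytic, with values in $X$, near each point of $Z$, and $\Psi(2\la,0)=(0,0,\la H)$.
It has the bounded linear left inverse
\[
\pi(\rho_i,\rho_e,\Phi):=(\Phi'(1),\rho_e'(1)),
\]
and it maps $Z_+$ onto the set of all positive steady states.
\end{lem}

\begin{proof}
For $z\in Z$, the three functions in \eqref{Psi} are jointly analytic in $(r,p,\sigma)$ near the compact set $\bar I\times\{z\}$.
Hence $\Psi$ is analytic near $z$ with values in $C^3(\bar I)^3\subset X$.
The formulas for $\Psi(2\la,0)$ and for the left inverse are immediate.
The states in $\Psi(Z_+)$ are positive by Lemma \ref{stop}.

Conversely, take any positive steady state. By \eqref{flux},
\[
J(r)=\int_1^rt^2h(|\Phi'|)\rho_e\,dt\ge0,
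\]
and $J(2)>0$ because $\Phi'\not\equiv0$.
Hence $\sigma>0$ by \eqref{current}, and $q=\kappa J/\rho_i\ge0$ in $I$.
Lemma \ref{field} now gives $p=\Phi'(1)>0$.
So the integrand is positive just to the right of $1$, and $q\rho_i=\kappa J>0$ on $(1,2]$.
Thus $q>0$ on $\bar I$.
By \eqref{criterion}, $(p,\sigma)\in Z_+$ and the state is $\Psi(p,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We differentiate $j(R)+\beta(R-1)=1$ with respect to $p$ at $z^\dagger$, to get
\[
(j'(2)+\beta)\,\pa_pR(z^\dagger)=-\tfrac12T'(\la^\dagger).
\]
The right side is nonzero by \eqref{TC} and Proposition \ref{trans}.
So Proposition \ref{plane} applies to $f=R-2$ and provides a path $\zeta$.
By Lemma \ref{bijection}, $\sK:=\Psi\circ\zeta$ is an analytic curve of steady states that starts at $(0,0,\la^\dagger H)$ and is positive for $s>0$.

If $\zeta(s)$ tends to another point $(2\la^\ddagger,0)\in Z$, then $\la^\ddagger>\la^\dagger$ by \eqref{attained}, and (iii) holds.

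Otherwise $|\zeta(s)|\to\infty$.
For a positive steady state, put $M:=\sup_I(\rho_i+\rho_e)$ and note that $\la=\sup_I\Phi$.
We have $|q'|\le4M$ and $\int_1^2(q-2\la)r^{-2}dr=0$, so that
\begin{equation}\label{qbound}
|q-2\la|\le4M\quad\text{on }\bar I.
\end{equation}
Together with \eqref{current}, this yields
\[
p\le2\la+4M,\qquad \kappa\sigma=(1+\ga)q(2)\rho_i(2)\le(1+\ga)(2\la+4M)M.
\]
Therefore $M+\la\to\infty$ along $\sK$, and (i) or (ii) holds.

For uniqueness, let $\widetilde\sK$ be any curve with the stated properties.
By Lemma \ref{bijection}, $\pi\circ\widetilde\sK$ is a path and $\widetilde\sK=\Psi\circ\pi\circ\widetilde\sK$.
Hence $\widetilde\sK$ is a reparametrization of $\sK|_{[0,s_1)}$ for some $s_1\le1$.
If $s_1<1$, it converges to the positive state $\sK(s_1)$, which rules out all three alternatives. Thus $s_1=1$.
\end{proof}

The injectivity in Definition \ref{curve} serves only to prevent a curve from retracing itself.
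Without it, the lift in Proposition \ref{plane} still exists, and each of (i)--(iii) forces the lift to be onto.
So $\sK$ is unique as a set in that wider class of curves as well.

\section{Asymptotically High Voltage}\label{S6}

This section proves the supplementary Theorem \ref{supp}.
The limit equation below also occurs in the proof of \cite[Proposition 6.1]{SS4}, where it shows that bounded densities tend to zero at high voltage if $\beta\ne e^{-a}$.
Since we have divided by the current, it shows here that the densities cannot stay bounded in that case.

\begin{lem}\label{high}
Let $(p,\sigma)\in Q$, and suppose that $q\ge\mu\ge1$ on $[1,R]$. Then
\[
\big|\beta(R-1)-e^{-a(R-1)}\big|\le C/\mu,
\]
where $C$ depends only on $a,b,\ga$.
\end{lem}

\begin{proof}
From $r^2u'\le1-\mu u$ we get $0\le u\le1/\mu$.
An integration by parts then gives $\int_1^rt^2u'\,dt=O(1/\mu)$.
By \eqref{eqj},
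\[
aqu=e^{br^2/q}j'=(1+O(1/\mu))\,j',
\]
where $j'\ge0$ and $j\le1$. Integrating \eqref{equ}, we therefore obtain
\[
j(r)=a\int_1^r(1-j)\,dt+O(1/\mu)\quad\text{uniformly on }[1,R].
\]
Gronwall's inequality gives $1-j(r)=e^{-a(r-1)}+O(1/\mu)$.
Now put $r=R$ and use \eqref{line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{supp}]
Note that $\ga(e^a-1)-1$ has the sign of $\beta-e^{-a}$.

(a) Suppose that (ii) holds and (i) fails.
By \eqref{qbound}, $\min_{\bar I}q\to\infty$ along a sequence of states on $\sK$.
All of them have $R=2$, so Lemma \ref{high} gives $\beta=e^{-a}$.

(b) Take $(p,\sigma)=(2\la,0)$.
If $R\ge2$, then $\beta(R-1)-e^{-a(R-1)}\ge\beta-e^{-a}>0$.
So Lemma \ref{high} shows that $R<2$ for large $\la$.
On the other hand, $j'\le2a\la$ and \eqref{line} imply $1\le(2a\la+\beta)(R-1)$, so that $R>2$ for small $\la$.
Hence $(2\la,0)\in Z$ for some $\la>0$, and the electron system is solvable there.

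(c) The function $T$ is analytic on $(0,\infty)$ and does not involve $\ga$.
For each $(a,b)$ it has at most countably many critical values.
If \eqref{TC} fails, then $1/(1+\ga)$ is one of them, by Lemma \ref{zero} and Proposition \ref{trans}.
The set of $(a,b,\ga)$ for which $1/(1+\ga)$ is a critical value is the projection of a relatively closed subset of $(0,\infty)^4$.
It is thus a countable union of compact sets, and it has measure zero by Fubini's theorem.
\end{proof}

\end{document}
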